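\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\PD{\mathcal{P}}
\def\eps{\varepsilon}

\title{Space-time covariance functions without integrability: one Gelfand pair is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)$ be a Gelfand pair and $L$ any locally compact group. We prove that a continuous function on $G\times L$, bi-invariant under $K$, is positive definite if and only if it is a mixture of products of a positive definite spherical function on $G$ and a continuous positive definite function on $L$. Nothing is assumed about decay, compactness or countability. If the restriction to $G$ is square integrable, the mixture is taken against the Plancherel measure and is found by a partial Fourier transformation. Berg's form of the Cressie-Huang-Gneiting Theorem, which needs an integrable function and two Gelfand pairs, is a special case.

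If neither factor is a Gelfand pair, the conclusion fails for a function with compact support. For arbitrary pairs we find the exact rank of the test arrays that decide positive definiteness.

In Euclidean space we recover the mixture by an explicit limit, and we show that the exceptional sets in Gneiting's criterion are precisely the $G_\delta$ null sets.
\end{abstract}

\section{Introduction}

The covariance function of a stationary random field in space and time is a positive definite function on a product of two groups, and to build models one must be able to recognize such functions. On $\R^k\times\R^l$, Cressie and Huang \cite{CH} and Gneiting \cite{Gn} reduced this task to a question about the time variable alone, by a Fourier transformation in space. Berg \cite[Theorem 3.1]{B} carried their result over to Gelfand pairs, which include spheres and hyperbolic spaces. In the notation of Section 2 his theorem reads as follows.

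\begin{thm}[Berg]\label{thm:Berg}
Let $(G,K)$ and $(L,M)$ be Gelfand pairs, and let $\nu$ be the Plancherel measure of the first. A continuous, integrable, $K\times M$ bi-invariant function $f$ on $G\times L$ is positive definite if and only if, for $\nu$-almost all $\varphi$, the function
$$
u\mapsto\int_G\overline{\varphi(x)}f(x,u)\,dx
$$
agrees almost everywhere with a continuous positive definite function $p_\varphi$. In that case $p_\varphi$ is integrable and $M$ bi-invariant, and
$$
f(x,u)=\int\varphi(x)p_\varphi(u)\,d\nu(\varphi).
$$
\end{thm}

Integrability excludes many natural covariance functions, such as those with a seasonal component, those with long-range dependence, and the frozen fields $C(x-uv)$ moving with a constant velocity $v$.

For \emph{compact} $G$ it is known that neither integrability nor a Gelfand structure on $L$ is needed. This is due to Berg and Porcu \cite{BP} for spheres and to Berg, Peron and Porcu \cite{BPP} in general; see \cite{GM}, \cite{MM} for related series expansions. For non-compact $G$ and arbitrary $L$, \cite[Proposition 3.6]{B} gives a sufficient condition only. Zastavnyi and Porcu \cite{ZP} avoid integrability in time for functions of Gneiting type by tapering. For a single symmetric space of non-compact type, Da Costa, Mostajeran, Ortega and Said \cite{DMOS} give a criterion for square integrable functions.

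Our main result, Theorem~\ref{thm:main}, removes both hypotheses for every Gelfand pair $(G,K)$. It shows that all continuous positive definite $K$ bi-invariant functions on $G\times L$ have the form
$$
f(x,u)=\int\varphi(x)h(\varphi,u)\,d\mu(\varphi),
$$
where each $h(\varphi,\cdot)$ is continuous and positive definite. It also shows that positive definiteness need only be tested on coefficient arrays of rank one. For two second countable Gelfand pairs, such a representation can be had by disintegrating the spectral measure of $f$. For general $L$ no such spectral measure is available, and the difficulty is to make all the functions $h(\varphi,\cdot)$ continuous.

Section 2 contains the background and two lemmas. In Section 3 we prove the main theorem and derive Fourier criteria from it. One of these assumes only that $f(\cdot,e)$ is square integrable. Another contains Theorem~\ref{thm:Berg} and identifies its exceptional set. Matrix-valued functions are covered as well.

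In Section 4 we prove the converse: the main theorem holds for a product of two pairs only if one of them is a Gelfand pair. More generally, we determine for any two pairs the smallest rank of test arrays that suffices. The tools of that section come from the theory of positive maps and are credited there.

In Section 5 we return to Gneiting's criterion and compute $h$ for an arbitrary covariance function on $\R^d\times L$, with $L$ second countable. The Appendix shows that the exponent $2$, the description of the exceptional set, and the local compactness of $L$ are all sharp.

\section{Positive definite functions and Gelfand pairs}

All groups are locally compact unless otherwise stated. Neutral elements are denoted $e$, and $dx$, $du$ are left Haar measures. Radon measures are inner regular and completed, so a set is null if it meets every compact set in a null set. Measurability on a product refers to the Radon product measure, and Fubini's Theorem is used only on $\sigma$-compact sets.

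A positive definite function $g$ on a group $L$, continuous or not, satisfies
\begin{equation}\label{eq:krein}
|g(u)|\le g(e),\qquad |g(u)-g(v)|^2\le 2g(e)\bigl(g(e)-\re g(u^{-1}v)\bigr).
\end{equation}
The continuous ones form the cone $\PD(L)$. With $b\mapsto b^*$ the involution of $L^1(L)$, a continuous $g$ belongs to $\PD(L)$ if and only if
$$
\int_L g\,(b^*\star b)\,du=\int_L\int_L g(u^{-1}v)\overline{b(u)}b(v)\,du\,dv\ge0,\quad b\in C_c(L).
$$
We shall use the following fact, see \cite[13.4]{D}.

\medskip
(P) \emph{A bounded linear functional $\Lambda$ on $L^1(L)$ with $\Lambda(b^*\star b)\ge0$ for all $b\in C_c(L)$ is given by integration against a unique $g\in\PD(L)$, and $\|\Lambda\|=g(e)$.}

\medskip
Let $K$ be a compact subgroup of $G$. A superscript $\sharp$ on a function space indicates bi-invariance under $K$, and $a^\sharp$ is the average of a function $a$ over $K$ on both sides. The pair $(G,K)$ is a Gelfand pair if the convolution algebra $C_c(G)^\sharp$ is commutative. We assume this until the end of Section 3, and refer to \cite{B}, \cite{vD}, \cite{W} for the next facts.

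The group $G$ is unimodular. The positive definite spherical functions form a locally compact space $Z$ under locally uniform convergence. The Fourier transformation
$$
\F a(\varphi)=\int_G\overline{\varphi(x)}a(x)\,dx
$$
is an algebra homomorphism of $C_c(G)^\sharp$ onto a dense subalgebra of $C_0(Z)$. It extends to an isometry of $L^2(G)^\sharp$ into $L^2(\nu)$, where $\nu$ is the Plancherel measure. By the Riesz-Thorin Theorem it extends to a contraction of $L^p(G)^\sharp$ into $L^{p'}(\nu)$ for $1\le p\le2$, where $1/p+1/p'=1$. These extensions are mutually consistent.

For a finite complex Radon measure $\sigma$ on $Z$ put $\check\sigma(x)=\int\varphi(x)\,d\sigma(\varphi)$. Then
\begin{equation}\label{eq:dual}
\int_G\check\sigma\,\overline a\,dx=\int_Z\overline{\F a}\,d\sigma,\quad a\in C_c(G)^\sharp,
\end{equation}
so $\check\sigma$ determines $\sigma$. By the Bochner-Godement Theorem, $\PD(G)^\sharp$ consists of the functions $\check\sigma$ with $\sigma\ge0$.

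For $a\in C_c(G)$ define
$$
w_a(\varphi)=\int_G\varphi(x)(a^*\star a)(x)\,dx\ge0 .
$$
This is the Fourier transform of the complex conjugate of $(a^*\star a)^\sharp$, a function in $\PD(G)\cap C_c(G)^\sharp$. Hence $w_a\in C_0(Z)\cap L^1(\nu)$ by \cite[Theorem 2.2]{B}.

The first lemma is of a standard kind, compare \cite{B}, \cite{DMOS}.

\begin{lem}\label{lem:Lp}
Let $1\le p\le 2$ and let $g\in L^p(G)^\sharp$ be continuous.

(a) For $a\in C_c(G)$ we have $\int g\,(a^*\star a)\,dx=\int\F g\,w_a\,d\nu$. In particular $g\in\PD(G)$ if $\F g\ge0$ almost everywhere.

(b) If $g=\check\sigma$ for a finite complex Radon measure $\sigma$, then $\F g\in L^1(\nu)$ and $\sigma=(\F g)\nu$.
\end{lem}

\begin{proof}
(a) The formula holds for $g\in C_c(G)^\sharp$ by Plancherel's Theorem. Both sides are continuous on $L^p(G)^\sharp$, because $w_a\in L^p(\nu)$.

(b) Being bounded, $g$ lies in $L^2(G)$. For $a_1,a_2\in C_c(G)^\sharp$, Equation \eqref{eq:dual} and Plancherel's Theorem give
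$$
\int\overline{\F a_1}\;\overline{\F a_2}\,d\sigma=\int g\,\overline{a_1\star a_2}\,dx=\int\overline{\F a_1}\;\overline{\F a_2}\,\F g\,d\nu .
$$
Varying $a_1$, we see that the finite measures $\overline{\F a_2}\,\sigma$ and $\overline{\F a_2}\,(\F g)\nu$ are equal. Since $\F a_2$ can be made non-zero at any given point, $\sigma$ and $(\F g)\nu$ agree on all compact sets, and the claim follows.
\end{proof}

The second lemma produces the continuous functions $h(\varphi,\cdot)$. It uses the Lifting Theorem \cite[Chap. IV]{IT}: for a complete finite measure $\mu\neq0$ there is a positive linear map $\rho$ which assigns to each class in $L^\infty(\mu)$ a bounded function in that class, with $\rho(1)=1$. Necessarily $|\rho(g)(t)|\le\|g\|_\infty$ at every point $t$. Liftings are a classical device in disintegration theory. Here we lift smoothed densities, because lifting the densities themselves gives no control of continuity.

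\begin{lem}\label{lem:fibre}
Let $(\mu_u)_{u\in L}$ be complex measures on a measurable space $(\Omega,\Sigma)$. Assume that $u\mapsto\mu_u(E)$ is positive definite for every $E\in\Sigma$ and that $u\mapsto\mu_u(\Omega)$ is continuous. Put $\mu=\mu_e$, and let $\Sigma_\mu$ be the completion of $\Sigma$.

(a) The map $u\mapsto\mu_u$ is continuous in total variation.

(b) There is a function $h:\Omega\times L\to\C$ such that $h(t,\cdot)\in\PD(L)$ and $h(t,e)=1$ for every $t$, and $\mu_u=h(\cdot,u)\mu$ for every $u$. For each compact $C\subseteq L$, it is measurable on $\Omega\times C$ for the product of $\Sigma_\mu$ and the Borel $\sigma$-algebra.

(c) If $u\mapsto\mu_u$ is bi-invariant under a compact subgroup $M$ of $L$, then all $h(t,\cdot)$ can be taken bi-invariant under $M$.
\end{lem}

\begin{proof}
By \eqref{eq:krein} we have $|\mu_u(E)|\le\mu(E)$, so $\mu_u=g_u\mu$ with $|g_u|\le1$ and $g_e=1$. We may assume $\mu\ne0$. Apply the second inequality of \eqref{eq:krein} to the sets of a finite partition of $\Omega$ and sum, using the Cauchy-Schwarz inequality. This gives
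\begin{equation}\label{eq:TV}
\|g_u-g_v\|_{L^1(\mu)}^2\le2\mu(\Omega)\bigl(\mu(\Omega)-\re\mu_{u^{-1}v}(\Omega)\bigr),
\end{equation}
which proves (a).

For $b\in C_c(L)$ let $Tb=\int b(u)g_u\,du$, a Bochner integral in $L^1(\mu)$. Since
$$
\int_E Tb\,d\mu=\int_L\mu_u(E)b(u)\,du,\quad E\in\Sigma,
$$
we have $\|Tb\|_\infty\le\|b\|_1$ and $T(b^*\star b)\ge0$. For \emph{every} $t\in\Omega$ the functional $\Lambda_t(b)=\rho(Tb)(t)$ therefore extends to $L^1(L)$ with norm at most $1$ and satisfies the hypothesis of (P). Thus
$$
\Lambda_t(b)=\int_L h_t(u)b(u)\,du,\qquad h_t\in\PD(L),\quad h_t(e)\le1 .
$$

By \eqref{eq:TV} there are neighbourhoods $V_n$ of $e$ with $\|g_{uv}-g_u\|_{L^1(\mu)}\le2^{-n}$ for all $u\in L$, $v\in V_n$. They need not form a neighbourhood base. Choose $b_n\in C_c(L)$, non-negative, with integral $1$ and support in $V_n$, and put $b_n^u(v)=b_n(u^{-1}v)$. Then $\|Tb_n^u-g_u\|_{L^1(\mu)}\le2^{-n}$, so for each fixed $u$
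\begin{equation}\label{eq:lim1}
\Lambda_t(b_n^u)\to g_u(t)\quad\text{for $\mu$-almost all }t.
\end{equation}
In particular $\Omega_0=\{t\mid\Lambda_t(b_n)\to1\}$ has full measure. For $t\in\Omega_0$ we get $h_t(e)=\|\Lambda_t\|=1$, and then by \eqref{eq:krein} and Jensen's inequality
\begin{equation}\label{eq:lim2}
|\Lambda_t(b_n^u)-h_t(u)|^2\le\int_L b_n(v)|h_t(uv)-h_t(u)|^2\,dv\le2-2\re\Lambda_t(b_n)\to0
\end{equation}
for all $u\in L$. Define $h(t,\cdot)=h_t$ for $t\in\Omega_0$ and $h(t,\cdot)=1$ otherwise. Comparing \eqref{eq:lim1} and \eqref{eq:lim2}, we find $h(\cdot,u)=g_u$ almost everywhere, for each $u$.

The map $u\mapsto b_n^u$ is continuous into $L^1(L)$, and $\|\Lambda_t\|\le1$. On $\Omega\times C$ the function $\Lambda_t(b_n^u)$ is therefore a uniform limit of finite sums $\sum_j\Lambda_t(b_n^{u_j})1_{C_j}(u)$ with Borel sets $C_j$. Together with \eqref{eq:lim2} this gives the measurability in (b).

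In the situation of (c), $Tb$ is unchanged when $b$ is translated on either side by an element of $M$. The same is then true of $\Lambda_t(b)$, so $h_t$ is bi-invariant.
\end{proof}

\section{The Cressie-Huang-Gneiting Theorem without integrability}

\subsection{The general representation}

Let $C_K^\sharp(G,L)$ be the space of continuous functions on $G\times L$ that are $K$ bi-invariant in the first variable. For a continuous $f$ and a compactly supported complex measure $c$ on $G\times L$ put
$$
Q_f(c)=\iint f(x^{-1}y,u^{-1}v)\,d\overline c(x,u)\,dc(y,v).
$$
Positive definiteness means that $Q_f(c)\ge0$ for all $c$. We call $f$ \emph{positive of rank $n$} if $Q_f(c)\ge0$ whenever $c=\sum_{r=1}^na_r\otimes b_r$, with compactly supported measures $a_r$ on $G$ and $b_r$ on $L$. In either variable it suffices to use finitely supported measures, or densities in $C_c$, as one sees from Riemann sums and approximate identities. In particular, $f$ is positive of rank one if and only if
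$$
f_b(x):=\sum_{u,v\in L}\overline{b(u)}\,b(v)f(x,u^{-1}v)
$$
belongs to $\PD(G)$ for every finitely supported $b:L\to\C$.

\begin{thm}\label{thm:main}
Let $(G,K)$ be a Gelfand pair with dual space $Z$, let $L$ be a locally compact group, and let $f\in C_K^\sharp(G,L)$. The following conditions are equivalent:

(i) $f\in\PD(G\times L)$.

(ii) $f$ is positive of rank one.

(iii) There are a finite positive Radon measure $\mu$ on $Z$ and a function $h:Z\times L\to\C$, $\mu$-measurable in the first variable, such that $h(\varphi,\cdot)\in\PD(L)$ and $h(\varphi,e)=1$ for every $\varphi\in Z$, and
\begin{equation}\label{eq:rep}
f(x,u)=\int_Z\varphi(x)h(\varphi,u)\,d\mu(\varphi),\quad (x,u)\in G\times L.
\end{equation}

When these conditions hold, $\mu$ is the Bochner-Godement measure of $f(\cdot,e)$, and each $h(\cdot,u)$ is unique up to a $\mu$-null set. One can choose $h$ jointly measurable as in Lemma~\ref{lem:fibre}(b). If $f$ is bi-invariant under a compact subgroup of $L$, then $h$ can be chosen with that invariance too.
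\end{thm}

\begin{proof}
Condition (iii) implies (i), since $\varphi\otimes h(\varphi,\cdot)$ is positive definite for each $\varphi$. Clearly (i) implies (ii).

Assume (ii). Each $f_b$ lies in $\PD(G)^\sharp$, so $f_b=\check\sigma_b$ with $\sigma_b\ge0$. By polarization,
\begin{equation}\label{eq:pol}
f(\cdot,u)=\frac14\sum_{k=0}^3i^{-k}f_{\delta_e+i^k\delta_u}.
\end{equation}
Hence $f(\cdot,u)=\check\mu_u$ for a unique finite complex Radon measure $\mu_u$. By uniqueness,
$$
\sum_{u,v}\overline{b(u)}\,b(v)\mu_{u^{-1}v}=\sigma_b\ge0 .
$$
This says that $u\mapsto\mu_u(E)$ is positive definite for every Borel set $E\subseteq Z$. Moreover $\mu_u(Z)=f(e,u)$ is continuous in $u$. Lemma~\ref{lem:fibre} now gives (iii), together with the measurability and the invariance of $h$.

Finally, any representation \eqref{eq:rep} forces $h(\cdot,u)\mu=\mu_u$ for all $u$, and $\mu=\mu_e$. This proves the uniqueness.
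\end{proof}

\begin{rem}{\rm
The implication (ii)$\Rightarrow$(i) is a function-theoretic form of Stinespring's observation \cite{St} that positive maps on commutative $C^*$-algebras are completely positive.

If $L$ is metrizable, every pair $(\mu,h)$ as in (iii) defines a continuous function by \eqref{eq:rep}. Indeed, continuity at $(e,e)$ suffices by \eqref{eq:krein}, and
$$
|f(x,u)-f(e,e)|\le\int|\varphi(x)-1|\,d\mu+\int|h(\varphi,u)-1|\,d\mu .
$$
The first term tends to $0$ because $\check\mu$ is continuous and $|\varphi-1|^2\le2-2\re\varphi$. The second does so by dominated convergence. Thus \eqref{eq:rep} parametrizes the whole class.}
\end{rem}

Since $L$ is arbitrary, the multivariate case comes for free. A matrix-valued function $m$ on a group is called positive definite if all block matrices $[m(x_k^{-1}x_l)]$ are positive semidefinite.

\begin{cor}\label{cor:matrix}
Let $f$ be a $q\times q$ matrix of functions from $C_K^\sharp(G,L)$. Then $f$ is positive definite if and only if \eqref{eq:rep} holds with a finite positive Radon measure $\mu$ and a bounded matrix-valued function $h$, which is $\mu$-measurable in $\varphi$, and continuous and positive definite in $u$.
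\end{cor}

\begin{proof}
Kronecker products of positive definite functions are positive definite, which gives the sufficiency.

For the necessity we encode matrices by a group representation, as in \cite{KWL}. Let $\tau$ be an irreducible unitary representation of degree $q$ of a finite group $\Gamma$, for instance of the symmetric group on $q+1$ letters. The function $\sum_{i,j}f_{ij}(x,u)\tau_{ij}(\gamma)$ is a diagonal coefficient of $f\otimes\tau$, so it is positive definite on $G\times(L\times\Gamma)$. Let $\mu$ and $h_0$ represent it as in Theorem~\ref{thm:main}, and put
$$
h(\varphi,u)=\frac q{|\Gamma|}\sum_{\gamma\in\Gamma}h_0(\varphi,u,\gamma)\overline{\tau(\gamma)},
$$
with entrywise conjugation. Schur's orthogonality relations give \eqref{eq:rep}. The summand is positive definite on $L\times\Gamma$. Its average over $\gamma$ equals its average over the elements $\gamma^{-1}\gamma'$ with $\gamma,\gamma'\in\Gamma$, and is therefore positive definite on $L$.
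\end{proof}

\subsection{The partial Fourier transform}

For $f\in C_K^\sharp(G,L)$ and $1\le p\le2$ let
$$
D_p=\{u\in L\mid f(\cdot,u)\in L^p(G)\}.
$$
Suppose that $L\setminus D_p$ is null. By a \emph{partial Fourier transform} of $f$ we mean a measurable function $F$ on $Z\times L$ such that, for almost all $u$, $F(\cdot,u)=\F f(\cdot,u)$ holds $\nu$-almost everywhere.

\begin{thm}\label{thm:Fourier}
Let $(G,K)$ be a Gelfand pair, $L$ a locally compact group, $f\in C_K^\sharp(G,L)$ and $1\le p\le2$.

(a) Suppose that $f$ is positive definite and that $e$ lies in the closure of $D_p$. Then there is a measurable function $H$ on $Z\times L$, with $H(\varphi,\cdot)\in\PD(L)$ for all $\varphi$ and $H(\cdot,u)\in L^1(\nu)$ for all $u$, such that
\begin{equation}\label{eq:repnu}
f(x,u)=\int_Z\varphi(x)H(\varphi,u)\,d\nu(\varphi),\quad(x,u)\in G\times L.
\end{equation}
For every $u\in D_p$ we have $H(\cdot,u)=\F f(\cdot,u)$ almost everywhere.

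(b) Suppose that $u\mapsto\|f(\cdot,u)\|_p$ is locally integrable on $L$. Then $f$ is positive definite if and only if it has a partial Fourier transform $F$ such that, for $\nu$-almost all $\varphi$, the function $F(\varphi,\cdot)$ agrees almost everywhere with a member of $\PD(L)$.
\end{thm}

\begin{proof}
(a) We keep the notation from the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:Lp}(b), $\mu_u=(\F f(\cdot,u))\nu$ for $u\in D_p$. By Lemma~\ref{lem:fibre}(a), $\mu$ is a limit in total variation of such measures. Since $L^1(\nu)$ is complete, $\mu=s\nu$ for a finite non-negative Borel function $s\in L^1(\nu)$. Put $H(\varphi,u)=s(\varphi)h(\varphi,u)$. This function is measurable, because $\mu$ and $\nu$ have the same null sets within $\{s>0\}$. We have $H(\cdot,u)\nu=\mu_u$ for all $u$, and all the claims follow.

(b) The complement of $D_p$ is null, so $D_p$ is dense. If $f$ is positive definite, we can therefore take $F=H$.

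Conversely, let $F$ be as stated, let $a\in C_c(G)$, $b\in C_c(L)$, and put $\beta=b^*\star b$. By Lemma~\ref{lem:Lp}(a),
\begin{align*}
Q_f(a\otimes b)&=\int_L\beta(u)\int_Gf(x,u)(a^*\star a)(x)\,dx\,du\\
&=\int_L\beta(u)\int_ZF(\varphi,u)w_a(\varphi)\,d\nu(\varphi)\,du\\
&=\int_Zw_a(\varphi)\int_LF(\varphi,u)\beta(u)\,du\,d\nu(\varphi)\ \ge\ 0 .
\end{align*}
The interchange of integrals is allowed, because $w_a$ vanishes outside a $\sigma$-compact set and
$$
\int_Z|F(\varphi,u)|w_a(\varphi)\,d\nu(\varphi)\le\|f(\cdot,u)\|_p\,\|w_a\|_{L^p(\nu)}
$$
for almost all $u$. So $f$ is positive of rank one, and Theorem~\ref{thm:main} applies.
\end{proof}

Part (b) asks for no decay in time. The next criterion makes an assumption on the purely spatial covariance only.

\begin{cor}\label{cor:L2}
Let $f\in C_K^\sharp(G,L)$ with $f(\cdot,e)\in L^2(G)$. The following conditions are equivalent:

(i) $f\in\PD(G\times L)$.

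(ii) $f(\cdot,u)\in L^2(G)$ for all $u$, and the transforms $\F f(\cdot,u)$ have representatives $H(\cdot,u)$ such that $H(\varphi,\cdot)\in\PD(L)$ for every $\varphi\in Z$.

In that case \eqref{eq:repnu} holds.
\end{cor}

\begin{proof}
Assume (i), and take $H$ from Theorem~\ref{thm:Fourier}(a). Then $|H(\cdot,u)|\le H(\cdot,e)=\F f(\cdot,e)$ almost everywhere. By \eqref{eq:dual} and Plancherel's Theorem,
$$
\Bigl|\int_G f(x,u)\overline{a(x)}\,dx\Bigr|\le\|f(\cdot,e)\|_2\|a\|_2,\quad a\in C_c(G)^\sharp .
$$
Hence $D_2=L$, and (ii) and \eqref{eq:repnu} follow.

Assume (ii). Then $\F f_b=\sum\overline{b(u)}b(v)H(\cdot,u^{-1}v)\ge0$ almost everywhere, so $f_b\in\PD(G)$ by Lemma~\ref{lem:Lp}(a). Theorem~\ref{thm:main} gives (i).
\end{proof}

For compact $G$ the hypothesis is automatic and $Z$ is discrete, so we recover the expansion theorem of \cite{BPP}. For integrable functions we obtain the following.

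\begin{cor}\label{cor:L1}
Let $f\in C_K^\sharp(G,L)\cap L^1(G\times L)$. Put $F(\varphi,u)=\int\overline{\varphi(x)}f(x,u)\,dx$ for $u\in D_1$, and $F(\varphi,u)=0$ otherwise. Then $f$ is positive definite if and only if $F(\varphi,\cdot)$ agrees almost everywhere with some $p_\varphi\in\PD(L)$ for $\nu$-almost all $\varphi$.

In that case $p_\varphi\in L^1(L)$, and \eqref{eq:repnu} holds with $p_\varphi(u)$ in place of $H(\varphi,u)$. Furthermore,
$$
s(\varphi):=\esssup_{u\in L}|F(\varphi,u)|
$$
is lower semicontinuous, and $s\nu$ is the Bochner-Godement measure of $f(\cdot,e)$. The set of $\varphi\in\supp(\nu)$ for which $p_\varphi$ does not exist is exactly the $G_\delta$ null set $\{\varphi\in\supp(\nu)\mid s(\varphi)=\infty\}$.
\end{cor}

\begin{proof}
Being continuous and integrable, $f$ vanishes outside a product $G_0\times L_0$ of open $\sigma$-compact subgroups. Exhausting $G_0$ by compact sets, we see that $F$ is a pointwise limit of continuous functions on $Z\times D_1$, and hence a Borel function. The map $\varphi\mapsto F(\varphi,\cdot)$ is continuous from $Z$ into $L^1(L)$. The sufficiency is now a case of Theorem~\ref{thm:Fourier}(b).

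Let $f$ be positive definite and take $H$ from Theorem~\ref{thm:Fourier}(a). For $u\notin L_0$ we have $H(\cdot,u)=0$ almost everywhere. Since $1_{L_0}\in\PD(L)$, we may multiply $H$ by $1_{L_0}(u)$ without losing any of its properties. Fubini's Theorem on the products of $L_0$ with compact subsets of $Z$ shows that $F(\varphi,\cdot)=H(\varphi,\cdot)$ almost everywhere, for almost all $\varphi$. For these $\varphi$ we have $p_\varphi=H(\varphi,\cdot)\in L^1(L)$ and $s(\varphi)=H(\varphi,e)$.

The function $s$ is the supremum of the continuous functions $|\int F(\cdot,u)b(u)\,du|$ over $b\in C_c(L)$ with $\|b\|_1\le1$, so it is lower semicontinuous. The continuous function $\int F(\cdot,u)(b^*\star b)(u)\,du$ is non-negative almost everywhere, and hence on all of $\supp(\nu)$. By (P), $p_\varphi$ exists for each $\varphi\in\supp(\nu)$ with $s(\varphi)<\infty$. It cannot exist if $s(\varphi)=\infty$, since positive definite functions are bounded.
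\end{proof}

If $f$ is bi-invariant under a compact subgroup $M$ of $L$, then so are $F(\varphi,\cdot)$ and $p_\varphi$. Corollary~\ref{cor:L1} therefore contains Theorem~\ref{thm:Berg}.

\section{The necessity of one Gelfand pair}

Let now $K$ be any compact subgroup of a locally compact group $G$. Define
$$
m(G,K)=\sup_\pi\dim\mathcal H_\pi^K\in\{1,2,\dots,\infty\},
$$
where $\pi$ runs through the irreducible unitary representations of $G$ and $\mathcal H_\pi^K$ is the space of $K$-fixed vectors. It is classical that $(G,K)$ is a Gelfand pair exactly when $m(G,K)=1$, see \cite{vD}, \cite{W}. For two pairs $(G_1,K_1)$ and $(G_2,K_2)$, bi-invariance on $G_1\times G_2$ refers to $K_1\times K_2$.

\begin{thm}\label{thm:rank}
Let $K_i$ be a compact subgroup of a locally compact group $G_i$, $i=1,2$, and let $n\ge1$. The following conditions are equivalent:

(i) $\min\{m(G_1,K_1),m(G_2,K_2)\}\le n$.

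(ii) Every continuous bi-invariant function on $G_1\times G_2$ which is positive of rank $n$ is positive definite.

(iii) The same holds for such functions with compact support.
\end{thm}

We use two published results. The first is due to Tomiyama \cite{T}: if all irreducible representations of a $C^*$-algebra $A$ have dimension at most $n$, then every $n$-positive linear map from $A$ to a $C^*$-algebra is completely positive. The second is due to Amitsur and Levitzki \cite{AL}: the standard polynomial
$$
s_{2n}=\sum_{\kappa}\operatorname{sgn}(\kappa)X_{\kappa(1)}\cdots X_{\kappa(2n)},
$$
summed over all permutations, vanishes identically on the $k\times k$ matrices if and only if $k\le n$. The counterexample below is modelled on Choi's $n$-positive map $X\mapsto n\operatorname{tr}(X)I-X$ of the matrices of order $n+1$, see \cite{Ch}.

\begin{proof}
(i)$\Rightarrow$(ii). By symmetry we may assume $m(G_1,K_1)\le n$. Let $f$ be positive of rank $n$, and fix $y_1,\dots,y_N\in G_2$. By \eqref{eq:pol}, each $f(\cdot,y)$ is a linear combination of functions from $\PD(G_1)$. Therefore
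$$
\Phi(a)=\Bigl[\int_{G_1}f(x,y_k^{-1}y_l)a(x)\,dx\Bigr]_{k,l=1}^N,\quad a\in C_c(G_1),
$$
extends to a bounded map on the group $C^*$-algebra $C^*(G_1)$. Regard vectors $b_j\in\C^N$ as measures on $\{y_1,\dots,y_N\}$. Then
\begin{equation}\label{eq:Phi}
\sum_{j,k=1}^r\langle\Phi(a_j^*\star a_k)b_k,b_j\rangle=Q_f\Bigl(\sum_{j=1}^ra_j\otimes b_j\Bigr).
\end{equation}
Every positive $n\times n$ matrix over a $C^*$-algebra is a sum of matrices $[a_j^*a_k]$, so the case $r=n$ shows that $\Phi$ is $n$-positive.

The normalized Haar measure of $K_1$ defines a projection $P$ in the multiplier algebra of $C^*(G_1)$, and $\Phi(a)=\Phi(PaP)$ by bi-invariance. Each irreducible representation of $A=PC^*(G_1)P$ is contained in the restriction of an irreducible representation $\pi$ of $C^*(G_1)$, see \cite[2.10.2]{D}. It then acts in a subspace of $\mathcal H_\pi^{K_1}$, so its dimension is at most $n$. By Tomiyama's Theorem $\Phi$ is completely positive on $A$, and hence on $C^*(G_1)$. Thus \eqref{eq:Phi} is non-negative for all $r$, and $f$ is positive definite.

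The implication (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i) we assume $m(G_i,K_i)>n$ for $i=1,2$ and construct a counterexample in three steps.

\medskip
{\bf 1.} For $a\in C_c(G_i)$ let $R(a)$ be the bounded operator $\xi\mapsto\xi\star a$ on $L^2(G_i)$. The map $R$ is injective and reverses products, and $R(a)^*=R(\tilde a)$, where $\tilde a(x)=\overline{a(x^{-1})}$. So $\mathcal A_i=R(C_c(G_i)^\sharp)$ is a $*$-algebra. We claim that its norm closure $B_i$ has an irreducible representation $\tau_i$ of dimension greater than $n$.

Otherwise $s_{2n}$ vanishes on $B_i$, and hence on $C_c(G_i)^\sharp$. Let $\pi$ be an irreducible representation of $G_i$. Then $\pi(C_c(G_i))$ is strongly dense in the bounded operators on $\mathcal H_\pi$. Compressing to $\mathcal H_\pi^{K_i}$, we see that $\pi(C_c(G_i)^\sharp)$ is strongly dense in the bounded operators on that space. Taking limits in one variable at a time, we find that $s_{2n}$ vanishes on all these operators. Hence $\dim\mathcal H_\pi^{K_i}\le n$ for every $\pi$, a contradiction.

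\medskip
{\bf 2.} Let $S_0,\dots,S_n\in\mathcal A_1$ and $T_0,\dots,T_n\in\mathcal A_2$. With $R$ defined in the same way on $G_1\times G_2$, there is a bi-invariant $f\in C_c(G_1\times G_2)$ such that
\begin{equation}\label{eq:witness}
R(f)=\sum_{j,k=0}^n\bigl(n\,S_j^*S_j\otimes T_k^*T_k-S_j^*S_k\otimes T_j^*T_k\bigr).
\end{equation}
For $\zeta\in C_c(G_1\times G_2)$ put $\Theta_{jk}=(S_j\otimes T_k)\zeta$. Then
\begin{equation}\label{eq:theta}
Q_f(\overline\zeta)=\langle R(f)\zeta,\zeta\rangle=n\sum_{j,k}\|\Theta_{jk}\|^2-\Bigl\|\sum_j\Theta_{jj}\Bigr\|^2 .
\end{equation}
Suppose that $\zeta$ is a sum of $n$ elementary tensors. Then so is
$$
\Theta=(\Theta_{jk})\in L^2(G_1)^{n+1}\otimes L^2(G_2)^{n+1}.
$$
By the Schmidt decomposition, $\Theta=\sum_{r=1}^n\lambda_r\,\xi_r\otimes\eta_r$ with unit vectors $\xi_r=(\xi_{rj})_j$, $\eta_r=(\eta_{rj})_j$ and numbers $\lambda_r\ge0$ satisfying $\sum\lambda_r^2=\|\Theta\|^2$. The Cauchy-Schwarz inequality, used twice, gives
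$$
\Bigl\|\sum_j\Theta_{jj}\Bigr\|\le\sum_r\lambda_r\sum_j\|\xi_{rj}\|\,\|\eta_{rj}\|\le\sum_r\lambda_r\le\sqrt n\,\|\Theta\| .
$$
So $f$ is positive of rank $n$, whatever the choice of the $S_j$ and $T_j$.

\medskip
{\bf 3.} Take orthonormal vectors $v_0,\dots,v_n$ and $v_0',\dots,v_n'$ in the spaces of $\tau_1$ and $\tau_2$, and put $\theta=\sum_lv_l\otimes v_l'$. By irreducibility $\tau_i(\mathcal A_i)$ is strongly dense in the bounded operators. We can therefore make $\tau_1(S_j)v_l$ as close as we like to $\delta_{jl}v_0$, and $\tau_2(T_k)v_l'$ as close as we like to $\delta_{kl}v_0'$. Then $(\tau_1(S_j)\otimes\tau_2(T_k))\theta$ is close to $\delta_{jk}\,v_0\otimes v_0'$. By the computation in \eqref{eq:theta}, the number $\langle(\tau_1\otimes\tau_2)(R(f))\theta,\theta\rangle$ is close to
$$
n(n+1)-(n+1)^2<0 .
$$
The representation $\tau_1\otimes\tau_2$ extends to the spatial tensor product of $B_1$ and $B_2$, which is the $C^*$-algebra they generate on $L^2(G_1\times G_2)$. Hence $R(f)$ is not a positive operator for a suitable choice of the $S_j$ and $T_j$, and $f$ is not positive definite.
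\end{proof}

\begin{cor}\label{cor:nec}
For two pairs $(G_1,K_1)$ and $(G_2,K_2)$ the following conditions are equivalent:

(i) At least one of them is a Gelfand pair.

(ii) Every bi-invariant $g\in\PD(G_1\times G_2)$ has the form
$$
g(x,y)=\int h_1(t,x)h_2(t,y)\,d\mu(t),
$$
where $\mu$ is a positive measure, $h_i(t,\cdot)\in\PD(G_i)$, and the integrals converge absolutely.

(iii) For every bi-invariant $g\in\PD(G_1\times G_2)$ with compact support, the function $g(x,y^{-1})$ is positive definite.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii). Since $h_2(t,y^{-1})=\overline{h_2(t,y)}$ is positive definite in $y$, (ii) implies (iii).

If (i) fails, take the function $f$ constructed above with $n=1$, and put $g(x,y)=f(x,y^{-1})$. Replacing $y$ by $y^{-1}$ transposes the integral kernels in the second factor of \eqref{eq:witness}. It thus turns $T_j^*T_k$ into $\overline T_k^{\,*}\,\overline T_j$, where the bar denotes conjugation of the kernel. The terms with $j=k$ cancel, and we obtain
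$$
R(g)=X^*X,\qquad X=S_0\otimes\overline T_1-S_1\otimes\overline T_0 .
$$
So $g$ is positive definite, whereas $g(x,y^{-1})=f(x,y)$ is not.
\end{proof}

\begin{rem}{\rm
Condition (iii) says that reversal of time preserves covariance functions. It is the partial transposition test of quantum information theory, which Korbicz, Wehr and Lewenstein \cite{KWL} formulated for positive definite functions on products of compact groups as a necessary condition for being a mixture of products. The equivalence of (i) and (ii) is an analogue of Raggio's theorem \cite{R} on decomposable states of a tensor product of operator algebras.}
\end{rem}

\section{Revisiting Gneiting's criterion}

For the pair $(\R^d,\{0\})$ we identify $\omega\in\R^d$ with the character $e^{i\omega\cdot x}$. Given a bounded continuous function $C$ on $\R^d\times L$, put
$$
C_{\omega,\eps}(u)=\int_{\R^d}e^{-i\omega\cdot x-\eps|x|^2}C(x,u)\,dx,\quad\omega\in\R^d,\ \eps>0 .
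$$
The first assertion below is a tapering argument like that of \cite[Section 3]{ZP}. The second shows that the temporal correlation functions of Cressie and Huang can be computed for every covariance function, even one with a singular spatial spectrum.

\begin{thm}\label{thm:euclid}
Let $L$ be second countable, and let $C\ne0$ be bounded and continuous on $\R^d\times L$. Then $C$ is positive definite if and only if $C_{\omega,\eps}\in\PD(L)$ for all $\omega$ and $\eps$. In that case, with $\mu$ and $h$ as in \eqref{eq:rep}, we have for $\mu$-almost all $\omega$
$$
h(\omega,u)=\lim_{\eps\to0}\frac{C_{\omega,\eps}(u)}{C_{\omega,\eps}(e)},
$$
locally uniformly in $u\in L$.
\end{thm}

\begin{proof}
If all $C_{\omega,\eps}$ belong to $\PD(L)$, then $e^{-\eps|x|^2}C(x,u)$ is positive definite by Corollary~\ref{cor:L2}, and we let $\eps\to0$.

Conversely, if $C$ is positive definite, then \eqref{eq:rep} gives
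$$
C_{\omega,\eps}(u)=(\pi/\eps)^{d/2}\int k_\eps(\omega-t)h(t,u)\,d\mu(t),\qquad k_\eps(t)=e^{-|t|^2/(4\eps)} .
$$
Hence $C_{\omega,\eps}\in\PD(L)$. The quotient in the theorem equals $M_\eps[h(\cdot,u)](\omega)$, where
$$
M_\eps[g](\omega)=\frac{\int k_\eps(\omega-t)g(t)\,d\mu(t)}{\int k_\eps(\omega-t)\,d\mu(t)} .
$$

We claim that $M_\eps[g]\to g$ holds $\mu$-almost everywhere for each bounded measurable $g$. By the Besicovitch differentiation theorem \cite[1.6, 1.7]{EG}, $\mu$-almost every $\omega$ is a Lebesgue point of $g$ with respect to $\mu$ and satisfies $\liminf_{r\to0}r^{-d}\mu(B(\omega,r))>0$. Fix such a point and $\eta>0$. Choose $\delta>0$ so that the $\mu$-mean of $|g-g(\omega)|$ over $B(\omega,r)$ is at most $\eta$ for $r\le\delta$. The restriction of $k_\eps$ to $B(0,\delta)$ is a positive mixture of indicator functions of balls $B(0,r)$ with $r\le\delta$. Therefore
$$
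|M_\eps[g](\omega)-g(\omega)|\le\eta+\frac{2\sup|g|\;\mu(\R^d)\,e^{-\delta^2/(4\eps)}}{e^{-1/4}\mu(B(\omega,\sqrt\eps))},
$$
and the last term tends to $0$ with $\eps$. This proves the claim.

Apply it to $g(t)=\int h(t,u)b(u)\,du$, with $b$ in a countable subset of $C_c(L)$ that is dense in $L^1(L)$. For $\mu$-almost all $\omega$, the quotients then converge to $h(\omega,\cdot)$ in the weak$^*$ topology of $L^\infty(L)$. On the functions in $\PD(L)$ with value $1$ at $e$, this is the topology of locally uniform convergence, by Raikov's Theorem \cite[13.5.2]{D}.
\end{proof}

\section{Appendix}

Three examples show that the results of Section 3 are sharp.

\medskip
{\bf 1:} {\it The bound $p\le2$ in Theorem~\ref{thm:Fourier}(a) cannot be raised.}

Let $(G,K)=(SL(2,\C),SU(2))$, so that $G/K$ is hyperbolic $3$-space, and let $r$ be the distance to the origin. The volume element is a multiple of $\sinh^2r\,dr$. The Plancherel measure is a multiple of $\lambda^2\,d\lambda$ on the spherical functions $\varphi_\lambda=\sin(\lambda r)/(\lambda\sinh r)$, $\lambda\ge0$, see e.g. \cite[Section 4]{DMOS}.

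The function $\varphi_0=r/\sinh r$ lies in $Z$ and in $L^p(G)$ for all $p>2$. Hence $f(x,u)=\varphi_0(x)e^{-u^2}$ is positive definite on $G\times\R$, and $f$ and all $f(\cdot,u)$ are $p$'th power integrable for every $p>2$. But the measure $\mu$ in \eqref{eq:rep} is a point mass, while $\nu$ has no atoms. So $f$ is not of the form \eqref{eq:repnu}.

\medskip
{\bf 2:} {\it For $G=\R^d$ and $L=\R$, every lower semicontinuous integrable function $s:\R^d\to[0,\infty]$ occurs in Corollary~\ref{cor:L1}, and every $G_\delta$ null set occurs as the exceptional set.}

We first write $s=\sum_ns_n$ with non-negative $s_n\in C_c^\infty(\R^d)$. Being an increasing limit of non-negative functions from $C_c(\R^d)$, $s$ is a countable sum of such functions. If $g$ is one of them, a sufficiently close mollification $g_1$ of $(g-\|g\|_\infty/4)_+$ satisfies $0\le g_1\le g$ and $g-g_1\le\|g\|_\infty/2$. Iterating this gives the decomposition.

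Let $a_n$ be the positive definite Schwartz function with $\F a_n=s_n$. Choose positive numbers $\eps_n\to0$ with $\sum\eps_n\|a_n\|_1<\infty$, and put
$$
f(x,u)=\sum_na_n(x)\,(1-|u|/\eps_n)_+ .
$$
The series converges uniformly, because $\sum a_n(0)=(2\pi)^{-d}\int s<\infty$. Thus $f$ is continuous, positive definite and integrable. For $u\ne0$ the sum is finite, and
$$
F(\omega,u)=\sum_ns_n(\omega)(1-|u|/\eps_n)_+ .
$$
This increases to $s(\omega)$ as $|u|$ decreases to $0$, so $\esssup_u|F(\omega,u)|=s(\omega)$ for every $\omega$.

A $G_\delta$ null set $N$ is the intersection of decreasing open sets $U_n$ of measure less than $2^{-n}$. The function $s=\sum1_{U_n}$ is lower semicontinuous and integrable, and it is infinite exactly on $N$. In particular, the condition in Gneiting's criterion can fail on a dense $G_\delta$ set of frequencies, although $f$ is an integrable covariance function.

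\medskip
{\bf 3:} {\it Condition (iii) of Theorem~\ref{thm:main} can fail if $L$ is a Polish group that is not locally compact.}

Let $G=\R$, and let $L$ be the additive group of the real Hilbert space $L^2([0,1])$. The function
$$
f(x,u)=\int_0^1e^{ixt+iu(t)}\,dt
$$
is continuous and positive definite on $\R\times L$. In a representation \eqref{eq:rep}, $\mu$ must be Lebesgue measure on $[0,1]$, and for each $u$ we must have $h(t,u)=e^{iu(t)}$ almost everywhere. Let $(I_n)$ enumerate the dyadic subintervals of $[0,1]$, and put $u_n=\pi1_{I_n}$. Then $u_n\to0$ in $L$. For almost all $t$, however, $h(t,u_n)=-1$ for infinitely many $n$, while $h(t,0)=1$. So $h(t,\cdot)$ is discontinuous for almost all $t$.

\end{document}
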